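\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EP}{\mathrm{EP}}

\title{CPE classes from density intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Salo's theorem that each CPE class of Barbieri and Garc\'ia-Ramos, indexed by a countable ordinal $\alpha \geq 1$, has a one-dimensional subshift among its members. First, to an interval we attach a binary subshift with specification, in which the density of $1$s is confined to that interval. Next, we cut $[0,1]$ into a well-ordered sequence of intervals, and use one shift of finite type to close the resulting chain of subshifts into a necklace. Finally, we check that whole necklaces give the even classes and that arcs of them give the odd ones. The argument is self-contained, and all the examples use two symbols.
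\end{abstract}

\section{Introduction}

A subshift of positive entropy has exponentially many words, but this count does not say which parts of the subshift are responsible for them. Blanchard's entropy pairs \cite{Bl93} locate those parts. Distinct points $x,y$ of a subshift $Y$ form an \emph{entropy pair} if, however we choose disjoint closed neighborhoods $P \ni x$ and $Q \ni y$, the cover $(P^c,Q^c)$ has positive entropy. Let $\EP(Y) \subset Y^2$ consist of the entropy pairs and the diagonal. This relation is closed, and the closed equivalence relation it generates is $Y^2$ exactly when $Y$ has \emph{completely positive entropy} (CPE), meaning that all its nontrivial factors have positive entropy \cite{Bl93}.

Barbieri and Garc\'ia-Ramos \cite{BaGa21} graded CPE systems by the time it takes to generate this equivalence relation. Recall that every ordinal is uniquely of the form $2\xi$ (\emph{even}) or $2\xi+1$ (\emph{odd}). Here $2\xi$ is the ordinal product, so $2(\xi+1) = 2\xi+2$, and $2\xi = \xi$ when $\xi$ is a limit.

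\begin{definition}
\label{def:Class}
Let $Y$ be a subshift and $E = E^{(1)} = \EP(Y)$. For $\lambda > 1$, let $E^{(\lambda)}$ be
\begin{itemize}
\item the transitive closure of $E^{(2\xi+1)}$, if $\lambda = 2\xi+2$,
\item the topological closure of $E^{(2\xi)}$, if $\lambda = 2\xi+1$,
\item the union of all the earlier relations, if $\lambda$ is a limit.
\end{itemize}
Then $Y$ is in \emph{CPE class $\alpha$} if $\alpha$ is the least ordinal with $E^{(\alpha)} = Y^2$.
\end{definition}

The relations are closed at odd stages and transitive at even ones, so once two consecutive stages agree, the process is constant. Thus $\alpha$ is also the first stage with $E^{(\alpha)} = E^{(\alpha+1)}$, which is how the class is defined in \cite{Sa22}.

Among general topological dynamical systems, all countable classes were realized in \cite{BaGa21}. Answering a question of Chandgotia, Salo \cite{Sa22} realized them by subshifts. We reprove his theorem, with a binary alphabet.

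\begin{restatable}{theorem}{main}
\label{thm:Main}
For every countable ordinal $\alpha \geq 1$, some subshift of $\{0,1\}^\Z$ is in CPE class $\alpha$.
\end{restatable}

Salo starts from a relation on a countable compact space and lifts it through an open map to a union of Toeplitz subshifts. He then builds a larger subshift on a ruler-sequence skeleton, and determines its entropy pairs. For odd $\alpha$, an approximation condition on tuples has to be carried through all three stages. This route also yields realization results for general relations, which we do not recover.

We instead write the examples down directly, as unions of overlapping subshifts with specification. Only two facts about entropy are then needed, both immediate from the definition: distinct points of one such piece form an entropy pair, and an entropy pair of a union of two subshifts lies inside one of the two.

The pieces are as follows. For a nonempty closed interval $I \subset [0,1]$, possibly a single point, let
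\[ B_I = \{ x \in \{0,1\}^\Z \;|\; \exists s \in [0,1]^\Z: \forall n \in \Z: x_n + s_{n+1} - s_n \in I \}. \]
We call $s$ a \emph{witness} for $x$. One may picture a tank of capacity $1$ whose level at time $n$ is $s_n$. At each step an amount belonging to $I$ flows in while $x_n$ units flow out. Clearly $I \subset J$ implies $B_I \subset B_J$.

\begin{restatable}{lemma}{intervals}
\label{lem:Intervals}
The sets $B_I$ are nonempty subshifts, and
\begin{enumerate}
\item[(i)] the set $\{(x,a,b) \;|\; 0 \leq a \leq b \leq 1,\ x \in B_{[a,b]}\}$ is compact,
\item[(ii)] $B_I$ meets $B_J$ if and only if $I$ meets $J$,
\item[(iii)] $B_I$ has specification if $I$ has positive length.
\end{enumerate}
\end{restatable}

So any pattern of touching intervals is copied by subshifts. We use a well-ordered pattern, with its two ends tied together by the shift of finite type that forbids $010$. For subshifts $X_\beta$ indexed by ordinals, write $X_{[\delta,\eta)} = \bigcup_{\delta \leq \beta < \eta} X_\beta$.

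\begin{restatable}{lemma}{necklace}
\label{lem:Necklace}
Let $\kappa \geq \omega$ be a countable limit ordinal. There are nonempty subshifts $X_\beta \subset \{0,1\}^\Z$, $\beta < \kappa$, each with specification, such that
\begin{enumerate}
\item[(N1)] $X_{[0,\kappa)}$ is closed,
\item[(N2)] if $\delta < \eta < \kappa$, then $\overline{X_{[\delta,\eta)}}$ meets $X_\eta$,
\item[(N3)] if $\beta+1 < \delta < \beta'$ and $\beta'+1 < \eta < \kappa$, then $X_\beta$ is disjoint from $\overline{X_{[\delta,\eta)}}$, and $X_{\beta'}$ is disjoint from $\overline{X_{[0,\delta)} \cup X_{[\eta,\kappa)}}$.
\end{enumerate}
\end{restatable}

We call such a family a \emph{necklace} of length $\kappa$. At stage $2\xi$, the process has joined its pieces in runs of length $\omega^\xi$. As a result, a necklace of length $\omega^\gamma$ is in class $2\gamma$, and the closure of a proper initial arc of length $\omega^\xi$ is in class $2\xi+1$. The last step in the odd case needs no extra condition, since the arc is dense in its closure.

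Several ideas here are borrowed. Placing $\omega^\gamma$ on a circle, and matching stage $2\xi$ with jumps shorter than $\omega^\xi$, is the first of Salo's three constructions. Chaining together systems in which all pairs of distinct points are entropy pairs goes back to Blanchard's example $\{a,b\}^\Z \cup \{a,c\}^\Z$ \cite{Bl92}, and is done transfinitely in \cite{BaGa21}. Westrick \cite{We19} links neighboring members of an ordered family of configuration types, to realize the computable classes by $\Z^2$-shifts of finite type. Darji and Garc\'ia-Ramos \cite{DaGa21} build CPE systems from the gaps of countable compact subsets of the interval, and Garc\'ia-Ramos and Gutman \cite{GaGu24} do likewise for mean dimension, with shifts over the infinite alphabet $[0,1]$.

As for the $B_I$, they generalize the mechanical sequences of Morse and Hedlund \cite{MoHe40} by letting the slope vary in $I$. They are also relatives of Stanley's bounded density shifts \cite{St13}, with a lower bound as well as an upper one. Balanced sequences of all slopes were used by Pavlov \cite{Pa18} for a different question about CPE. Our contribution is the observation that the $B_I$ allow the transfinite chaining to be done inside $\{0,1\}^\Z$, so that no relation has to be encoded.

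\section{Definitions}

A \emph{subshift} is a closed set $Y \subset \{0,1\}^\Z$ with $\sigma(Y) = Y$, where $\sigma(x)_n = x_{n+1}$. It has \emph{specification}, with \emph{gap} $N$, if for all $x,x' \in Y$ some $z \in Y$ agrees with $x$ on $(-\infty,0)$ and with $x'$ on $[N,\infty)$. The \emph{entropy} of an open cover $\mathcal{U}$ of $Y$ is $\lim_n \frac1n \log c_n$, where $c_n$ is the least size of a subcover of $\bigvee_{i=0}^{n-1} \sigma^{-i}\mathcal{U}$. For real $r$, we write $\langle r \rangle = r - \lfloor r \rfloor$.

A \emph{$\xi$-block} is an interval of ordinals of the form $[\omega^\xi \cdot \rho,\ \omega^\xi \cdot (\rho+1))$. For each $\xi$, the $\xi$-blocks partition the ordinals. Since $\tau + \omega^\xi = \omega^\xi$ for $\tau < \omega^\xi$, the $\xi$-block containing $\beta$ has right endpoint $\beta + \omega^\xi$. In particular, $\beta \leq \beta'$ lie in the same $\xi$-block if and only if $\beta' < \beta + \omega^\xi$. We also use the fact that the ordinals below $\omega^\gamma$ are closed under addition.

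\section{The proofs}

\subsection{Intervals as subshifts}

\intervals*

\begin{proof}
The conditions $a \leq x_n + s_{n+1} - s_n \leq b$ for $n \in \Z$ define a closed set of tuples $(x,s,a,b)$ in the compact space $\{0,1\}^\Z \times [0,1]^\Z \times [0,1]^2$. Projecting away $s$ gives (i). In particular $B_I$ is closed, and it is plainly shift-invariant. It is nonempty, because for $\theta \in I$ the point $x_n = \lfloor (n+1)\theta \rfloor - \lfloor n\theta \rfloor$ has the witness $s_n = \langle n\theta \rangle$.

For (ii), if $I$ meets $J$, then $B_I \cap B_J \supset B_{I \cap J} \neq \emptyset$. Conversely, summing the defining conditions shows that every $x \in B_{[a,b]}$ satisfies
\begin{equation}
\label{eq:Density}
na - 1 \leq x_m + \cdots + x_{m+n-1} \leq nb + 1 \qquad (m \in \Z,\ n \geq 1).
\end{equation}
For large $n$, this cannot hold for two disjoint intervals at once.

For (iii), let $I = [a,b]$ and fix an integer $N > 1/(b-a)$. Let $x,x' \in B_I$ have witnesses $s,s'$. The interval $(Na,Nb)$ is longer than $1$, so there is $\theta \in (a,b)$ with $s_0 + N\theta \equiv s'_N \pmod 1$. Put
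\[
t_n = \begin{cases} s_n & n \leq 0, \\ \langle s_0 + n\theta \rangle & 0 < n < N, \\ s'_n & n \geq N, \end{cases}
\qquad
z_n = \begin{cases} x_n & n < 0, \\ \theta + t_n - t_{n+1} & 0 \leq n < N, \\ x'_n & n \geq N. \end{cases}
\]
For $0 \leq n < N$, the number $z_n$ is an integer within distance $1$ of $\theta \in (0,1)$, so it is $0$ or $1$. Hence $z \in B_I$, with witness $t$.
\end{proof}

\subsection{Ordinals as necklaces}

\necklace*

\begin{proof}
Let $T$ be the subshift of binary sequences in which $010$ does not occur. It contains $0^\Z \in B_{\{0\}}$ and $1^\Z \in B_{\{1\}}$. It has specification with gap $2$, since the gap can always be filled with $11$. Moreover,
\begin{equation}
\label{eq:Clasp}
T \cap B_J = \emptyset \quad \text{for every closed interval } J \subset (0,\tfrac12).
\end{equation}
Indeed, by \eqref{eq:Density} a point of such a $B_J$ contains $1$ but not $11$, so it contains $010$.

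As $\kappa$ is countable, we can choose numbers $\ell_\beta > 0$ for $2 \leq \beta < \kappa$, with sum $\frac12$. For $2 \leq \beta \leq \kappa$, let $a_\beta = \sum_{2 \leq \tau < \beta} \ell_\tau$. These numbers increase strictly from $a_2 = 0$ to $a_\kappa = \frac12$, and $a_\eta = \sup_{\beta < \eta} a_\beta$ at limits $\eta$. Define
\[ X_0 = B_{[1/2,1]}, \qquad X_1 = T, \qquad X_\beta = B_{[a_\beta,a_{\beta+1}]} \quad (2 \leq \beta < \kappa). \]
All of these are nonempty subshifts with specification.

(N1) Call $[a,b] \subset [0,1]$ \emph{uncut} if no $a_\beta$ with $2 \leq \beta \leq \kappa$ satisfies $a < a_\beta < b$. The intervals defining our pieces are uncut, and every uncut interval lies inside one of them. This is clear if $a \geq \frac12$. Otherwise, the least $\eta$ with $a < a_\eta$ is of the form $\beta+1$ with $\beta \geq 2$, and $[a,b] \subset [a_\beta,a_{\beta+1}]$. Thus $X_{[0,\kappa)}$ is the union of $T$ and all $B_{[a,b]}$ with $[a,b]$ uncut. Being uncut is a closed condition on the endpoints, so this union is compact by Lemma~\ref{lem:Intervals}(i).

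(N2) Consecutive pieces meet: $1^\Z \in X_0 \cap X_1$, $0^\Z \in X_1 \cap X_2$, and from then on the intervals share an endpoint. This settles the case of successor $\eta$. If $\eta$ is a limit, take $\beta_n \nearrow \eta$ with $\beta_n \geq \max(\delta,2)$, and points $x^n \in X_{\beta_n}$. Both $a_{\beta_n}$ and $a_{\beta_n+1}$ tend to $a_\eta$. By Lemma~\ref{lem:Intervals}(i), a subsequence of $(x^n)$ converges to a point of $B_{\{a_\eta\}} \subset X_\eta$.

(N3) Here $\delta \geq 2$, and we have
\[ \overline{X_{[\delta,\eta)}} \subset B_{[a_\delta,a_\eta]}, \qquad \overline{X_{[0,\delta)} \cup X_{[\eta,\kappa)}} \subset B_{[0,a_\delta]} \cup B_{[a_\eta,1]} \cup T. \]
If $\beta \neq 1$, the interval of $X_\beta$ is disjoint from $[a_\delta,a_\eta]$, and the first claim follows from Lemma~\ref{lem:Intervals}(ii). If $\beta = 1$, then $\delta \geq 3$, so $[a_\delta,a_\eta] \subset (0,\frac12)$, and it follows from \eqref{eq:Clasp}. The interval of $X_{\beta'}$ lies in $(a_\delta,a_\eta) \subset (0,\frac12)$, so the same two facts give the second claim.
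\end{proof}

\subsection{Entropy pairs of unions}

The next lemma is the only place where entropy enters. Both parts are standard, and the first goes back to \cite{Bl92}.

\begin{lemma}
\label{lem:Pairs}
Let $V$, $W$ and $Y$ be subshifts.
\begin{enumerate}
\item[(i)] If $V \subset Y$ and $V$ has specification, then $V^2 \subset \EP(Y)$.
\item[(ii)] If $Y \subset V \cup W$, then $\EP(Y) \subset V^2 \cup W^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P,Q$ be disjoint closed neighborhoods in $Y$ of distinct points $x,y \in V$. Choose $k$ so that they contain the cylinders of $Y$ given by $x|_{[-k,k]}$ and $y|_{[-k,k]}$, respectively. Let $p = 2k+1+N$, where $N$ is a gap for $V$. Repeated use of specification gives $2^n$ points of $V$ which realize all patterns of visits to $P$ and $Q$ at the times $0,p,\ldots,(n-1)p$. For any two of them, there is such a time at which one is in $P$ and the other in $Q$, so that neither $P^c$ nor $Q^c$ contains both. Hence $c_{np} \geq 2^n$ for the cover $(P^c,Q^c)$, and its entropy is positive.

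(ii) Let $(x,y) \in Y^2 \setminus (V^2 \cup W^2)$. Up to symmetry, $x \in W \setminus V$ and $y \in V \setminus W$. Choose disjoint closed neighborhoods $P \ni x$ and $Q \ni y$ with $P \cap V = Q \cap W = \emptyset$. Every orbit of $Y$ stays in $V$ or stays in $W$, so it stays in $P^c$ or stays in $Q^c$. Hence $c_n \leq 2$ for all $n$, and $(x,y)$ is not an entropy pair.
\end{proof}

\subsection{CPE classes of necklaces and arcs}

Let $\gamma \geq 1$ be a countable ordinal, let $(X_\beta)$ be a necklace of length $\kappa = \omega^\gamma$, and let $X = X_{[0,\kappa)}$, which is a subshift by (N1). In the next two lemmas, $Y \subset X$ is any subshift and $E = \EP(Y)$. The first lemma bounds the process from below, and the second from above.

\begin{lemma}
\label{lem:Join}
Suppose $\delta + \omega^\xi \leq \kappa$, and $Y$ contains $C = X_{[\delta,\delta+\omega^\xi)}$. Then
\begin{enumerate}
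\item[(a)] $C \times C \subset E^{(2\xi)}$ if $\xi \geq 1$,
\item[(b)] $\overline{C} \times \overline{C} \subset E^{(2\xi+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\xi$, for all $\delta$ at once. For $\xi = 0$ we have $C = X_\delta$, and (b) is Lemma~\ref{lem:Pairs}(i). For $\xi \geq 1$, (b) follows from (a) by taking closures, so we prove (a).

If $\xi$ is a limit, then any two points of $C$ lie in $X_{[\delta,\delta+\omega^\zeta)}$ for some $1 \leq \zeta < \xi$, so they are related at stage $2\zeta$ already. If $\xi = \zeta+1$, put $\delta_n = \delta + \omega^\zeta \cdot n$ for $n \in \N$. The sets $C_n = \overline{X_{[\delta_n,\delta_{n+1})}}$ cover $C$. By induction $C_n \times C_n \subset E^{(2\zeta+1)}$, and $C_n$ meets $C_{n+1}$ by (N2). So the transitive closure $E^{(2\zeta+2)}$ contains $C \times C$.
\end{proof}

\begin{lemma}
\label{lem:Separate}
Suppose $\xi < \gamma$, $x \in X_\beta$ and $y \in X_{\beta'}$, where $\beta \leq \beta' < \kappa$.
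\begin{enumerate}
\item[(a)] If $\xi \geq 1$ and $(x,y) \in E^{(2\xi)}$, then $\beta$ and $\beta'$ lie in the same $\xi$-block.
\item[(b)] If $(x,y) \in E^{(2\xi+1)}$, then $\beta' \leq \beta + \omega^\xi \cdot 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\xi$, keeping in mind that all the relations are symmetric.

(a) If $\xi$ is a limit, then $(x,y) \in E^{(2\zeta+1)}$ for some $\zeta < \xi$, so $\beta' \leq \beta + \omega^\zeta \cdot 2 < \beta + \omega^\xi$. If $\xi = \zeta+1$, then $x$ and $y$ are joined by a finite chain of $E^{(2\zeta+1)}$-steps. For each intermediate point, choose the index of a piece containing it. By (b) for $\zeta$, and since $\omega^\zeta \cdot 2 < \omega^\xi$, consecutive indices along the chain lie in the same $\xi$-block. Hence so do $\beta$ and $\beta'$.

(b) Put $\delta = \beta + \omega^\xi \cdot 2$ and $\eta = \beta' + \omega^\xi \cdot 2$, and suppose that $\delta < \beta'$. Since $\xi < \gamma$, we have $\eta < \kappa$. Cut the necklace at $\delta$ and $\eta$, into the two subshifts
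\[ V = \overline{X_{[\delta,\eta)}}, \qquad W = \overline{X_{[0,\delta)} \cup X_{[\eta,\kappa)}}. \]
We claim that $E^{(2\xi+1)} \subset V^2 \cup W^2$. For $\xi = 0$, this is Lemma~\ref{lem:Pairs}(ii). For $\xi \geq 1$, the interval $[\delta,\eta)$ is a union of $\xi$-blocks, so (a) gives $E^{(2\xi)} \subset V^2 \cup W^2$, and we take closures. But $x \notin V$ and $y \notin W$ by (N3), so $(x,y) \notin E^{(2\xi+1)}$.
\end{proof}

\main*

\begin{proof}
The full shift is in class $1$, by Lemma~\ref{lem:Pairs}(i).

Suppose $\alpha = 2\gamma$ with $\gamma \geq 1$; this includes all limit ordinals. Take a necklace of length $\omega^\gamma$, and let $Y = X$. Lemma~\ref{lem:Join}(a), with $\delta = 0$ and $\xi = \gamma$, gives $E^{(\alpha)} = Y^2$. Every earlier stage is at most $2\xi+1$ for some $\xi < \gamma$. By Lemma~\ref{lem:Separate}(b), the relation $E^{(2\xi+1)}$ does not join any point of $X_0$ to any point of $X_{\omega^\xi \cdot 3}$. So $Y$ is in class $\alpha$.

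Suppose $\alpha = 2\xi+1$ with $\xi \geq 1$. Take a necklace of length $\omega^{\xi+1}$, and let $Y = \overline{X_{[0,\omega^\xi)}}$. Lemma~\ref{lem:Join}(b) gives $E^{(\alpha)} = Y^2$. The subshift $Y$ contains a point $x \in X_0$ and, by (N2), a point $y \in X_{\omega^\xi}$. As $0$ and $\omega^\xi$ lie in different $\xi$-blocks, Lemma~\ref{lem:Separate}(a) gives $(x,y) \notin E^{(2\xi)}$. So $Y$ is in class $\alpha$.
\end{proof}

\end{document}
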